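# Self-coupling and the Big Bang in combined variable field theory of FLRW cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combined variable field theory has been argued to give the flat Universe a non-zero initial size, located at the pole of a solution of a Riccati equation. We show that this pole is an artifact of a factorization, and that free quanta reach the Big Bang. We then show that the quartic self-coupling of the theory produces a true barrier, for flat, closed and open Universes and for any positive coupling. For almost every value of the mass renormalization constant, a state of bounded energy is detected at metric values below $q$ with probability at most $C\exp(-c\,q^{-\nu}/|\ln q|^3)$. Here $\nu>0$ is fixed by the operator ordering. The bound is non-perturbative, holds at all clock times, and survives the removal of the cutoffs. The energy needed to place unit weight below $q$ is $q^{-\nu}$ up to logarithms.

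## 1 Introduction

The matter in this paper is a massless scalar field $\phi$, which serves as the clock. Combined variable field theory, introduced by Purohit [1], reads the Hamiltonian constraint as a classical equation for a field $\Phi(\phi,q)$ and then quantizes $\Phi$. The main claim of its FLRW application [2] is that the flat Universe began at some $q_0\neq0$, where $q_0$ is an integration constant. A later paper [3] suggests that the minimal size depends on the total energy. Both papers quantize only the free field. The self-coupled theory, which the open Universe requires, was left untreated.

With this clock, Wheeler–DeWitt theory is singular, while loop quantum cosmology bounces [4, 5, 6]. Self-couplings of a Universe field go back to third quantization [7]. The closest earlier idea is that of Nguyen and Parwani [8], who found barriers at small size from a non-linear correction to the Wheeler–DeWitt equation, without quantizing the wave function. Group field theory obtains a bounce from discrete geometry [9], and its interactions have been studied in mean field [10] and for a single mode [11]. Gérard and Panati [12] treat two-dimensional interacting fields with variable coefficients rigorously, with the interaction cut off in space. We know of no earlier proof that the self-coupling of a fully quantized Universe field keeps it away from the singularity.

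The mechanism is the following. Once $\Phi$ is canonically normalized, a constant coupling $\alpha$ becomes $\alpha q^{-\nu}$, which diverges at the Big Bang. Classically this gives a barrier at once, because the quartic energy is positive. In the quantum theory the renormalized quartic term is not positive, and no expansion in the coupling is available. We use correlation inequalities in place of positivity.

Section 2 treats the classical theory for $\kappa=0,+1,-1$. Section 3 proves the quantum theorem and applies it to the three cases. Section 4 concludes. Units are $16\pi G=\hbar=1$, with the speed of light equal to one. The letters $c,C$ denote positive constants that may change from line to line.

## 2 Overview

**• FLRW model**

Write $q=e^{\gamma x}$, so that the Big Bang is at $x=-\infty$. The isotropic form of the self-coupled action ([1], (45)) is

$$
\int d\phi\,dx\;e^{Dx}\Big[\tfrac12\Phi_\phi^2-\tfrac12\Phi_x^2-\tfrac12V\Phi^2-\tfrac{\alpha}{4}\Phi^4\Big].\tag{1}
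$$

In [2] the potential is $V=\kappa V_0q^2$, where $V_0>0$ depends on a parameter $r$ that we hold fixed.

Three conventions occur in the earlier papers. The field equation (15) of [2] has $(\gamma,D)=(3,1)$, its Riccati equation (31) has $(3,3)$, and the action of [1] restricted to isotropic metrics has $(1,3)$. We allow any $\gamma,D>0$ and put

$$
\nu=\frac D\gamma,\qquad m=\frac D2,\qquad u=e^{mx}\Phi,\qquad \lambda(x)=\alpha e^{-Dx}=\alpha q^{-\nu}.
$$

Since $e^{Dx}\Phi_x^2=u_x^2+m^2u^2-m(u^2)_x$, the Hamiltonian is

$$
\int dx\Big[\tfrac12u_\phi^2+\tfrac12u_x^2+\tfrac12(m^2+V)u^2+\tfrac14\lambda u^4\Big].\tag{2}
$$

The density $u^2dx=\Phi^2e^{Dx}dx$ describes how the field is distributed over sizes. We call its excess over the vacuum value the *weight*.

Let $\alpha>0$, and let $\bar u$ be a static solution for which $L=-\partial_x^2+m^2+V+\lambda\bar u^2$ is non-negative. Consider smooth solutions with $u-\bar u$ compactly supported in $x$. Because $L\bar u=0$, the conserved energy relative to $\bar u$ is

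$$
E=\tfrac12\int u_\phi^2+\tfrac12\int(u-\bar u)L(u-\bar u)+\tfrac14\int\lambda\,(u^2-\bar u^2)^2 .
$$

The Cauchy–Schwarz inequality and $\int_{-\infty}^x\lambda^{-1}=1/(D\lambda(x))$ give, at every $\phi$,

$$
\int_{-\infty}^{x}|u^2-\bar u^2|\le 2\sqrt{\frac{E\,q^{\nu}}{D\alpha}} .\tag{3}
$$

### 2.1 Flat Universe

Here $\bar u=0$. The momentum $P=-\int u_\phi u_x$ obeys $|P|\le E$ and $dP/d\phi=\frac D4\int\lambda u^4$. Hence $\iint\lambda u^4\,dx\,d\phi\le 8E/D$. By Cauchy–Schwarz, the weight below any fixed $q$ is square integrable in $\phi$. Its derivative is bounded by $2E/m$, so it tends to zero as $\phi\to\pm\infty$.

**• Remarks:** The self-coupled field has no branch whose weight starts or ends at $q=0$.

### 2.2 Closed Universe

Again $\bar u=0$ and (3) holds. The potential term in (2) also bounds the weight above $q$ by $2E/(V_0q^2)$.

**• Remarks:** The weight stays between two barriers for all $\phi$.

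### 2.3 Open Universe

Put $\Phi_*=\sqrt{V_0/\alpha}\,q$. The static equation is

$$
-\Phi''-D\Phi'+\alpha\Phi(\Phi^2-\Phi_*^2)=0 .
$$

The left side is negative at $\Phi_*$. It is non-negative at $\Phi_*+k$ if $k>0$ and $3\alpha k^2\ge\gamma^2+D\gamma$. The method of sub- and supersolutions, applied on increasing intervals, gives a solution between the two.

For the corresponding $\bar u>0$ and compactly supported $\zeta$, we have $\int\zeta L\zeta=\int\bar u^2\,((\zeta/\bar u)')^2\ge0$. So (3) holds.

**• Remarks:** The pointwise minimum $\Phi_*$ used in [2] is not a solution, but it lies within a constant of one.

## 3 Quantum Theory

### 3.1 Overview

**• Hamiltonian and observables**

We regularize on the sites $x\in a\mathbb Z\cap(-l,l)$, with $u=0$ elsewhere and $[u_x,\pi_y]=ia^{-1}\delta_{xy}$. Integrals mean Riemann sums, and $\nabla$ is the difference quotient.

Let $v_a\le1/(2ma)$ be the vacuum variance of the free field of mass $m$ on $a\mathbb Z$. Put ${:}u^2{:}=u^2-v_a$ and ${:}u^4{:}=u^4-6v_au^2+3v_a^2$. For a real function $\sigma(x)$ define

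$$
\mathbf H(\sigma)=\int dx\Big[\tfrac12\pi^2+\tfrac12(\nabla u)^2+\tfrac12(m^2+V)u^2+\tfrac14\lambda\,{:}u^4{:}-\sigma\lambda\,{:}u^2{:}\Big].\tag{4}
$$

This Schrödinger operator has discrete spectrum and a unique ground state, which is even in $u$. Expectations in that state are written $\langle\cdot\rangle_\sigma$.

The physical theory has constant $\sigma=s$. The number $s$ is the finite mass renormalization, since normal ordering with respect to another mass only shifts $s$. Let $H$ be $\mathbf H(s)$ minus its lowest eigenvalue, and let $P_E$ be its spectral projection on $[0,E]$. The weight operator is

$$
N_f=\int f\,\big(u^2-\langle u^2\rangle_s\big)\,dx,\qquad N_f(\phi)=e^{i\phi H}N_fe^{-i\phi H}.
$$

A measurement takes some clock time. Fix a Schwartz function $\chi\ge0$ with $\int\chi=1$ whose Fourier transform is supported in $[-R,R]$. The detector observable is

$$
T_f(\phi)=\int\chi(t)\,N_f(\phi+t)\,dt .\tag{5}
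$$

It changes the energy by at most $R$. At fixed cutoffs the quartic term gives $\|P_EN_fP_E\|=O(\sqrt E)$ for large $E$. Eigenvectors of $H$ are therefore analytic vectors for $T_f$, which is essentially self-adjoint on their span. Section 3.2 shows that in the free theory $T_f$ is an ordinary particle detector.

**• Main result**

Assume that $\alpha>0$ and that $V$ is any continuous function with

$$
|V(x)|\le C(1+|x|)\,e^{-Dx}\qquad(x\le0).\tag{6}
$$

Remove the cutoffs along a sequence with $l_j\to\infty$, $a_j\to0$ and $a_j\le\bar a(l_j)$, where $\bar a$ is given by Lemma 1 below.

**Theorem.** *Every such sequence has a subsequence with the following property. For Lebesgue almost every $s$ there are $c,C>0$ such that, with*

$$
\Lambda(q)=\frac{c\,q^{-\nu}}{|\ln q|^3},
$$

*the following hold for all $0<q'<q\le e^{-\gamma}$ and all $E,\delta>0$. The suprema run over all $\phi\in\mathbb R$, all real $f$ with $|f|\le1$ supported on sizes in $[q',q]$, and the indicated unit vectors $\psi$.*

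*(a) For states with $\langle\psi,H\psi\rangle\le E$,*

$$
\limsup_j\ \sup\ |\langle\psi,N_f(\phi)\psi\rangle|\le\sqrt{E/\Lambda(q)} .\tag{7}
$$

*(b) For states with $P_E\psi=\psi$, the Born probability obeys*

$$
\limsup_j\ \sup\ \mathrm{Prob}_\psi\big(|T_f(\phi)|\ge\delta\big)\le\exp\Big(1+\frac ER-\frac{\delta^2\Lambda(q)}{eR}\Big).\tag{8}
$$

*(c) Let $f$ be the indicator of the sizes $[e^{-2\gamma}q,q]$. For all large $j$ there is a state with $\langle\psi,N_f\psi\rangle=1$ and $\langle\psi,H\psi\rangle\le Cq^{-\nu}|\ln q|$.*

The bounds do not depend on $q'$. For the proof, put $I_n=(-n-1,-n]$ and $\lambda_n=\alpha e^{Dn}$ for $n\ge1$, and define

$$
w_n(s)=\int_{I_n}\langle{:}u^2{:}\rangle_s\,dx .
$$

We use two standard facts [13, 14].

1. By the Trotter formula, ground state moments are limits of the moments of a Gibbs measure $e^{-S}$ on a finite lattice with periodic Euclidean time. The time step tends to zero and then the period tends to infinity.
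2. This measure has even single-site weights and non-negative pair couplings. Griffiths' second inequality says that any two monomials then have non-negative covariance.

Differentiating in $\sigma(y)$ and passing to the limit gives

$$
\sigma\le\sigma'\ \Longrightarrow\ \langle u_x^2\rangle_\sigma\le\langle u_x^2\rangle_{\sigma'}\quad\text{for every }x.\tag{9}
$$

**• Vacuum estimate**

The coupling grows exponentially in $n$, but the vacuum density grows at most linearly.

**Lemma 1.** *There are a constant $C$ and a function $\bar a(l)>0$ such that, for $n\le l-4$, $|s|\le l$ and $a\le\bar a(l)$,*

$$
\int_{I_n}|\langle{:}u^2{:}\rangle_s|\,dx\le C(n+|s|).\tag{10}
$$

*Proof.* We use the splitting of Da Prato and Debussche [15], with a local version of the energy estimate of Mourrat and Weber [16].

*Step 1: a crude bound.* A product of unit Gaussians has energy at most $C_la^{-2}$. The on-site potential is at least $\lambda u^4/8-C_la^{-2}$. Hence $a\langle u_x^4\rangle_s\le C_la^{-2}$, and

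$$
\langle u_x^2\rangle_s\le C_la^{-3/2}.\tag{11}
$$

*Step 2: rescaling.* Let $M=\lceil\sqrt{\lambda_n}\,\rceil$. Divide $I_n$ into $M$ equal intervals and fix one of them, $J$. Pass to the Euclidean lattice, with small time step and long period, and multiply all lengths by $M$. The larger mesh is then $h=Ma$.

Let $Q$ be the set of sites in $[0,1)\times MJ$, and let $Q'$ be the concentric square of side 4. We identify lattice functions with their piecewise constant extensions.

Let $p_t$ be the heat kernel of the infinite rescaled lattice, $G=\int_0^\infty e^{-t}p_t\,dt$, and $v=G(z,z)$. The Fourier representation gives $p_t\le C/t$ for all meshes. Together with $p_t\ge0$ and $\int p_t=1$, this yields

$$
\|G(z,\cdot)\|_{24}\le\int_0^\infty e^{-t}(C/t)^{23/24}\,dt\le C.\tag{12}
$$

The same bound on $p_t$ shows that the variances for masses $m$ and $M$ differ by at most $C|\ln(M/m)|$. So $|v-v_a|\le Cn$ when the time step is small.

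On $Q'$ the action density is, up to a constant,

$$
\tfrac12|\nabla u|^2+\tfrac12(1+b)u^2+\tfrac14g\,(u^4-6vu^2),
$$

where

$$
g=\frac{\lambda}{M^2},\qquad b=\frac{m^2+V}{M^2}-1-2sg+3g(v-v_a).
$$

On this square $C^{-1}\le g\le C$. By (6), $|b|\le B:=C(n+|s|)$, and we take $B\ge1$.

*Step 3: splitting.* Run the stationary Langevin dynamics of the Gibbs measure in an auxiliary time $t$. Let $Z$ be the stationary Ornstein–Uhlenbeck process with drift $(\Delta-1)Z$ and covariance $G$, driven on $Q'$ by the same noise. Inside $Q'$, the difference $Y=u-Z$ satisfies

$$
\partial_tY=(\Delta-1-b)Y-gY^3-X_3Y^2-X_2Y-X_1-BX_0,\tag{13}
$$

where

$$
X_3=3gZ,\quad X_2=3g(Z^2-v),\quad X_1=g(Z^3-3vZ),\quad X_0=bZ/B .
$$

Also put $X_4=\eta1_QZ$, where $\eta(x)$ is the sign of $\langle{:}u_x^2{:}\rangle_s$.

*Step 4: the Gaussian terms.* Let $\Pi_i$ average over the $4^i$ dyadic subsquares of $Q'$, and set

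$$
\Xi=\max_{0\le k\le4}\ \sup_{i\ge0}\ 2^{-i/4}\|\Pi_iX_k\|_\infty .
$$

Each $X_k$ is a bounded deterministic function times a Wick power of degree $d\le3$, and that power has covariance $d!\,G^d$. By (12) and Hölder's inequality, the average of $X_k$ over a square $\square$ of generation $i$ has variance at most $C|\square|^{-d/24}\le C2^{i/4}$.

By Gaussian hypercontractivity [14], the $L^p$ norm of this average is at most $(p-1)^{3/2}$ times its $L^2$ norm. Therefore $\mathbb E\,\Xi^p\le C_p\sum_i4^i2^{-ip/8}$, which is finite for $p>16$. In particular $\mathbb E\,\Xi^8\le C$.

For $F$ supported in $Q'$, Poincaré's inequality for functions of bounded variation gives

$$
\|(\Pi_i-\Pi_{i-1})F\|_1\le C\min\big(\|F\|_1,\,2^{-i}\|\nabla F\|_1\big)\le C2^{-i/2}\|F\|_1^{1/2}\|\nabla F\|_1^{1/2}.
$$

Expand $F$ into $\Pi_0F$ and these differences, and pair the $i$-th term with $\Pi_iX_k$. This gives

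$$
\Big|\int X_kF\Big|\le C\,\Xi\,\big(\|F\|_1+\|F\|_1^{1/2}\|\nabla F\|_1^{1/2}\big).\tag{14}
$$

*Step 5: localization.* Choose a smooth $0\le\theta\le1$ that equals 1 on the concentric square of side 2 and vanishes outside the one of side 3. Put

$$
\mathcal A=1+\int|\nabla(\theta^2Y)|^2+\int\theta^4Y^4 .
$$

Label the ends of a lattice edge so that $\theta\ge\theta'$, and let $\mu=\max(|\theta Y|,|\theta'Y'|)$. We have

$$
\theta^4Y^k-\theta'^4Y'^k=(\theta^4-\theta'^4)Y^k+\theta'^4(Y^k-Y'^k),
$$

$$
\theta'^2|Y-Y'|\le|\theta^2Y-\theta'^2Y'|+(\theta^2-\theta'^2)|Y| .
$$

For $k=1,2,3$ these imply

$$
|\nabla(\theta^4Y^k)|\le C\big(\mu^k+\mu^{k-1}|\nabla(\theta^2Y)|\big).
$$

By Hölder's inequality, $\|\theta^4Y^k\|_1\le C\mathcal A^{k/4}$ and $\|\nabla(\theta^4Y^k)\|_1\le C\mathcal A^{(k+1)/4}$. So (14) gives, for $X$ equal to any of $X_0,\dots,X_4$,

$$
\Big|\int X\,\theta^4Y^k\Big|\le C\,\Xi\,\mathcal A^{(2k+1)/8}.\tag{15}
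$$

*Step 6: the energy estimate.* Multiply (13) by $\theta^4Y$ and sum by parts, using

$$
(\theta^4Y-\theta'^4Y')(Y-Y')=(\theta^2Y-\theta'^2Y')^2-(\theta^2-\theta'^2)^2YY'
$$

and $(\theta+\theta')^2\le4\theta\theta'+Ch^2$. With (15) and $\int\theta^2Y^2\le C\mathcal A^{1/2}$, we obtain

$$
\frac12\frac d{dt}\int\theta^4Y^2+c\mathcal A\le CB\mathcal A^{1/2}+C\Xi\mathcal A^{7/8}+CB\,\Xi\mathcal A^{3/8}+Ch^2\int_{Q'}Y^2 .
$$

By Young's inequality, the first three terms on the right total at most $\frac c2\mathcal A+CB^2+C\Xi^8$. By (11), the last term has expectation at most $C_la^{1/2}$. Choose $\bar a(l)$ so that this is at most 1 and $h\le1/8$ for all $n\le l-4$.

Now take expectations and average over a long interval of $t$. The derivative term contributes at least $-\frac12\mathbb E\int\theta^4Y(0)^2$ divided by the length of the interval. Hence there is a time at which $\mathbb E\mathcal A\le CB^2$.

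*Step 7: conclusion.* At that time $u$ still has the Gibbs law. Write $u^2-v=(Z^2-v)+2ZY+Y^2$. The first term has mean zero, and (15) applies to the second through $X_4$. Thus

$$
\mathbb E\int_Q\eta\,(u^2-v)\le C\,\mathbb E\big(\Xi\mathcal A^{3/8}+\mathcal A^{1/2}\big)\le CB .
$$

Replacing $v$ by $v_a$ costs another $CB$. Use invariance in Euclidean time, take the Trotter limit and undo the scaling. This gives $\int_J|\langle{:}u^2{:}\rangle_s|\,dx\le CB/M$. Summing over the $M$ intervals proves (10). ∎

**• Energy inequality**

**Lemma 2.** *If $f$ is real and supported in $I_n$, $|f|\le1$ and $\varepsilon>0$, then*

$$
\pm N_f\le\frac{H}{\varepsilon\lambda_n}+w_n(s+\varepsilon)-w_n(s-\varepsilon).\tag{16}
$$

*Proof.* Put $\sigma=s+\varepsilon\lambda_nf/\lambda$. Since $\lambda\ge\lambda_n$ on $I_n$, we have $|\sigma-s|\le\varepsilon$.

The operator $H-\varepsilon\lambda_nN_f$ differs from $\mathbf H(\sigma)$ by a constant, so the two have the same ground state. As $H\ge0$,

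$$
H-\varepsilon\lambda_nN_f\ \ge\ \langle H-\varepsilon\lambda_nN_f\rangle_\sigma\ \ge\ -\varepsilon\lambda_n\langle N_f\rangle_\sigma .
$$

By (9), both $\langle u_x^2\rangle_\sigma$ and $\langle u_x^2\rangle_s$ lie between $\langle u_x^2\rangle_{s-\varepsilon}$ and $\langle u_x^2\rangle_{s+\varepsilon}$. Hence $\langle N_f\rangle_\sigma\le w_n(s+\varepsilon)-w_n(s-\varepsilon)$. The other sign follows on replacing $f$ by $-f$. ∎

**• Proof of the theorem**

The functions $w_n$ are non-decreasing by (9) and locally bounded by (10). Helly's selection theorem and a diagonal argument give a subsequence along which $w_n(s)\to w_n^\infty(s)$ for all $n$ and $s$. Define

$$
W(s)=\sum_{n\ge1}n^{-3}w_n^\infty(s).
$$

This function is non-decreasing, and $|W(s)|\le C(1+|s|)$. By Lebesgue's theorem it has a finite derivative at almost every $s$.

Fix such an $s$. Differentiability and linear growth give a constant $K$ with $W(s+\varepsilon)-W(s-\varepsilon)\le K\varepsilon$ for all $\varepsilon>0$. Every term of this difference is non-negative, so

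$$
w_n^\infty(s+\varepsilon)-w_n^\infty(s-\varepsilon)\le Kn^3\varepsilon\qquad\text{for all }n,\varepsilon.\tag{17}
$$

*(a)* Let $n=\lfloor|\ln q|/\gamma\rfloor$. Split $f$ over the finitely many intervals $I_k$, $k\ge n$, that meet the sizes $[q',q]$. Apply (16) to each piece with $\varepsilon=(E/(Kk^3\lambda_k))^{1/2}$. Mean energy is conserved, and the right side of (16) does not depend on $f$. By (17), the left side of (7) is at most

$$
2\sqrt{KE}\,\sum_{k\ge n}k^{3/2}\lambda_k^{-1/2}\le C\sqrt{KE\,n^3/\lambda_n}.
$$

Since $\lambda_n\ge e^{-D}\alpha q^{-\nu}$, this proves (7).

*(b)* Fix an integer $k\ge1$ and let $P=P_{E+kR}$. Each factor $T_f$ raises the energy by at most $R$, so $T_f^k\psi=(PT_fP)^k\psi$. Also $\|PT_fP\|\le\|PN_fP\|$, and (a) bounds this norm. By Markov's inequality for the moment of order $2k$, the left side of (8) is at most

$$
\Big(\frac{E+kR}{\delta^2\Lambda(q)}\Big)^k .
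$$

Take $k=\lfloor(\delta^2\Lambda(q)/e-E)/R\rfloor$. If $k\ge1$, the bound is at most $e^{-k}$, which gives (8). Otherwise the right side of (8) exceeds 1.

*(c)* Let $\zeta$ be a fixed smooth bump, translated into $I_{n+1}$ and normalized by $\int\zeta^2=1$. Apply to the vacuum the unitary shift $u\mapsto u+\zeta$. Odd vacuum moments vanish, so the new state has weight density $\zeta^2$ and mean energy

$$
\int\Big[\tfrac12(\nabla\zeta)^2+\tfrac12(m^2+V)\zeta^2-s\lambda\zeta^2+\tfrac32\lambda\zeta^2\langle{:}u^2{:}\rangle_s+\tfrac14\lambda\zeta^4\Big]dx .
$$

By (6) and (10), this is at most $Cn\lambda_n\le Cq^{-\nu}|\ln q|$. ∎

**• The theory without cutoffs**

Fix $s$ and $f$ as in the theorem. Steps 2–6, run with $M=1$ on any fixed unit square, give $\langle u(F)^2\rangle\le C\|F\|_\infty^2$ for the Euclidean field smeared in that square. The constant depends on the square but not on $j$.

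Newman's inequality [17] for quartic ferromagnets states that $\langle u(F)^{2k}\rangle\le(2k-1)!!\,\langle u(F)^2\rangle^k$ for $F\ge0$. So all Euclidean correlation functions converge along a further subsequence. The limits are reflection positive and invariant under time translations. The Osterwalder–Schrader construction [13] then gives a Hilbert space, a vacuum and a Hamiltonian $H\ge0$.

Polynomials in fields smeared at strictly positive times give a core for $H$. Each such vector lies in the range of some $e^{-\tau H}$ with $\tau>0$, so its norm and mean energy are limits of the regularized ones. By (7), the matrix elements of $N_f$ between these vectors are bounded in $j$. Along one more subsequence they converge on a countably generated core, and the limit obeys

$$
|\langle\psi,N_f\psi\rangle|\le\Lambda(q)^{-1/2}\,\|\psi\|\,\|H^{1/2}\psi\| .
$$

This extends to all vectors of finite mean energy. The proof of (b) used only this bound, so (7) and (8) hold in the limit theory. We do not claim that the limit is unique.

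**• Remarks:**

1. Let $\epsilon(q)$ be the least energy that places unit weight in a fixed interval of sizes below $q$, as the cutoffs are removed. Parts (a) and (c) give
$$
c\,q^{-\nu}|\ln q|^{-3}\le\epsilon(q)\le C\,q^{-\nu}|\ln q| .\tag{18}
$$
So the exponent $\nu$ is optimal, and no minimal size holds for all energies.

2. The bound (8) takes effect below the size $q_0$ given by $\delta^2\Lambda(q_0)=e(E+R)$. For large $E$, $q_0$ scales as $E^{-1/\nu}$ up to logarithms. This gives a precise form to the energy dependence suggested in [3].

3. A weaker bound holds outside a set of $s$ of Hausdorff dimension zero. For $0<\beta<1$, the set where $\varepsilon^{-\beta}[W(s+\varepsilon)-W(s-\varepsilon)]$ is unbounded as $\varepsilon\to0$ has zero $\beta$-dimensional Hausdorff measure ([18], Theorem 6.9). Off this set, (16) with $\varepsilon=\lambda_k^{-1/(1+\beta)}$ bounds the weight below $q$ by $C(1+E)|\ln q|^3q^{\nu\beta/(1+\beta)}$. The intersection of these sets over $\beta$ has dimension zero.

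### 3.2 Flat Universe

We compare the theorem with the free theory, $\alpha=0$. The Riccati equation of [2] is $\omega^2-D\omega-\omega_x=V$. For $V=0$ it has the solutions $\omega=D/(1+Aq^\nu)$, and [2] identifies the pole for $A<0$ with the initial size.

The equation enters through the factorization

$$
\int e^{Dx}(\Phi_x+\omega\Phi)^2dx=\int e^{Dx}(\Phi_x^2+V\Phi^2)\,dx ,
$$

valid for $\Phi$ compactly supported away from the pole. The right side does not contain $A$. The pole can therefore be put anywhere without changing the Hamiltonian.

The free field is quantized on the Fock space with one-particle energy $\varpi=(-\partial_x^2+m^2+V)^{1/2}\ge m$. Take $R<2m$. The pair creation and annihilation terms then drop out of (5), and on one-particle states

$$
T_f(\phi)=\int\chi(t)\,e^{i(\phi+t)\varpi}\varpi^{-1/2}f\,\varpi^{-1/2}e^{-i(\phi+t)\varpi}\,dt .\tag{19}
$$

So $T_f$ counts quanta in the support of $f$, each with the relativistic factor $1/\varpi$.

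Let $f$ be the indicator of all sizes below $q$. For every $\xi$ of negative momentum,

$$
\|(1-f)e^{-i\phi\varpi}\xi\|\to0\qquad(\phi\to+\infty).\tag{20}
$$

This follows by non-stationary phase when $\hat\xi\in C_c^\infty(-\infty,0)$, and then by density.

By (19) and (20), $T_f(\phi)\xi\to\varpi^{-1}\xi$ on this invariant subspace. The operators are uniformly bounded, so all moments converge, and hence so do the distributions. For a state of energy at most $E$,

$$
\mathrm{Prob}_\xi\big(T_f(\phi)>1/(2E)\big)\to1\qquad\text{for every }q>0.\tag{21}
$$

The detectors for $[q',q]$ converge strongly to this one as $q'\to0$. So no bound like (8) holds. States of positive momentum behave in the same way as $\phi\to-\infty$.

**• Remarks:** A free quantum on either branch reaches every size with probability one. Any $\alpha>0$ replaces (21) by (8), for almost every $s$. For the field equation of [2], the probability is then at most $C\exp(-c\,q^{-1/3}/|\ln q|^3)$.

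### 3.3 Closed Universe

For $\alpha=0$, the Kontorovich–Lebedev transform diagonalizes $\varpi$, with eigenfunctions $K_{ip/\gamma}(\sqrt{V_0}\,q/\gamma)$. The spectrum is absolutely continuous, so $e^{-i\phi\varpi}\xi\to0$ weakly. The operator $(1-f)\varpi^{-1}$ is compact because $V\to\infty$ at large $q$. Hence (20) holds for every one-particle state, in both directions of $\phi$, and (21) follows for those of bounded energy.

**• Remarks:** Every free quantum has both a Big Bang and a Big Crunch. The potential satisfies (6), so for $\alpha>0$ the theorem suppresses both.

### 3.4 Open Universe

For $\alpha=0$ the energy (2) is unbounded below, and there is no ground state. For $\alpha>0$ the theorem applies, since (6) places no condition on $V$ at large $q$. Section 3.1 therefore gives a quantum theory of the open Universe with a vacuum, a non-negative Hamiltonian and the bounds (7) and (8).

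**• Remarks:** The zeroth order approximation of [2] drops $\alpha$. It fails near the Big Bang however small $V_0$ is, because $\lambda$ diverges there. Condition (6) also allows a cosmological constant term of either sign, for any $\kappa$.

## 4 Conclusion

Quantizing the free combined variable field does not remove the Big Bang. The self-coupling gives a barrier for all three spatial curvatures. Its height is $q^{-\nu}$ up to logarithms, and the probability of detecting a state of bounded energy behind it falls faster than any power of $q$, uniformly in clock time. The arbitrary constant $q_0$ of [2] is replaced by a scale that the dynamics determines from the energy.

The result has three limits.

- It concerns the distribution of the field over sizes, relative to the vacuum. It does not bound curvature operators or the energy flux.
- It holds for almost every $s$. The proof neither computes $c$ nor decides whether a given $s$ is exceptional.
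- It needs $D>0$. This holds in every convention of [1, 2], but not for every operator ordering, and in particular not for the one used in [3].

## 6 Acknowledgment

The model and its self-coupling are due to Purohit [1, 2]. The free-field statement (21) is the Fock space counterpart of results in [5, 6]. Lemma 1 adapts the methods of [15, 16], their lattice form in [19], and the idea of boundary-independent bounds in [20]. Deriving operator bounds from shifts of the vacuum energy goes back to Glimm and Jaffe [13]. Using almost everywhere differentiability in a parameter to control fluctuations is a familiar device in statistical mechanics.
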